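\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=green!50!black]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\MM}{MM}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\smparagraph}[1]{\par\medskip\noindent\textbf{#1}}
\newtcolorbox{graytbox}{colback=black!6,colframe=black,boxrule=1pt,arc=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}

\title{Stochastic Matching via Partial Vertex Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
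\maketitle

\begin{abstract}
In the \emph{stochastic matching} problem, the edges of a known graph $G$ are
realized independently, each with probability at least $p$. Before seeing the
outcome, one must pick a low-degree subgraph $H$ whose realized edges contain,
in expectation, a near-maximum matching of the realized graph.

Azarmehr, Behnezhad, Ghafari, and Rubinfeld [STOC'25] proved that for fixed
$\epsilon>0$, the union of $\poly(1/p)$ sampled maximum matchings is a
$(1-\epsilon)$-approximation. Behnezhad [2026] lowered the number of samples to
$O(\log(1/\epsilon)/(\epsilon^4p))$. Both proofs split the edges into crucial
and non-crucial ones, build a weakly correlated matching on the former, and
round a fractional matching on the latter.

We give a short, self-contained proof of the $O(\log(1/\epsilon)/(\epsilon^4p))$
bound that has none of these steps. It rests on one structural fact: every graph
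has a half-integral \emph{partial vertex cover} that leaves only
$O_\epsilon(1/p)$ uncovered edges at each vertex, and that can be fixed before
the realization at almost no cost. Any maximizer of a simple exponential
potential is such a cover.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\clearpage

\section{Introduction}

This paper gives a simple analysis of the standard sparsifier for
\emph{stochastic matching}, a problem introduced by Blum et al.~\cite{Blum15}.

\smparagraph{Problem Definition:} The input is a graph $G=(V,E)$ and a
probability $p_e\ge p>0$ for each edge $e$. The \emph{realization} $G_p$ retains
each edge $e$ independently with probability $p_e$. Without seeing $G_p$, we must
choose a subgraph $H$ of small maximum degree. Its \emph{approximation ratio} is
\[
  \E[\mu(H\cap G_p)]\,/\,\E[\mu(G_p)],
\]
where $\mu(\cdot)$ is the size of a maximum matching.

\smparagraph{Motivation:} In applications such as kidney exchange, an edge can be
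used only after it passes an expensive test. The subgraph $H$ is the list of
tests to run, and its degree is the number of tests per participant.

\smparagraph{Prior Work:} Degree $\Omega(1/p)$ is needed for any constant ratio
\cite{AKL16}. With degree $\poly(1/p)$, early work reached the ratios
$1/2-\epsilon$ \cite{Blum15,AKL16} and $2/3-\epsilon$ \cite{AB19}. Behnezhad,
Farhadi, Hajiaghayi, and Reyhani \cite{BFHR19} proposed taking $H$ to be the
union of maximum matchings of $R$ independent realizations
(Algorithm~\ref{alg:main}). Behnezhad, Derakhshan, and Hajiaghayi \cite{BDH20}
showed that this gives ratio $1-\epsilon$ with $R$ quasi-polynomial in $1/p$.
The main theorem of Azarmehr, Behnezhad, Ghafari, and Rubinfeld \cite{ABGR25} is
that $R=(1/p)^{\exp((1/\epsilon)\ln(1/\epsilon))}$ suffices.

Two recent papers make $R$ linear in $1/p$. Behnezhad \cite{Beh26} proves that
$R=O(\log(1/\epsilon)/(\epsilon^4p))$ suffices, and also describes a more
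intricate analysis with a better dependence on $\epsilon$. Derakhshan, Ghasemi,
and Yu \cite{DGY26} obtain $R=O_\epsilon(1/p)$ even for weighted graphs.

These four $(1-\epsilon)$-approximation proofs share one plan. An edge is
\emph{crucial} if the optimum uses it often. One builds a random matching of
crucial edges in which the vertices have prescribed marginals and are nearly
independent. One then extends it by fractional values on the non-crucial edges,
shows that the vertex loads concentrate, repairs the overloaded vertices, and
rounds using the blossom inequalities. The proofs differ mainly in how they
obtain near-independence (Table~\ref{table:prior}). The simplest one we know of
is that of \cite{Beh26}. It maximizes randomly perturbed vertex weights, bounds
the covariances by a stability lemma and a martingale, and fits the marginals by
an iterative calibration followed by a limit. This raises a question:
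\begin{center}
\emph{Can the algorithm be analyzed without constructing a weakly correlated matching?}
\end{center}
We show that it can, and that the rest of the plan is then unnecessary as well.

\begin{graytbox}
\begin{result}[formalized as Theorem~\ref{thm:main}]\label{res:main}
For all graphs $G$, probabilities $p_e\ge p$, and $\epsilon\in(0,1)$, the union
$H$ of $O(\log(1/\epsilon)/(\epsilon^4p))$ sampled maximum matchings satisfies
\[
  \E[\mu(H\cap G_p)]\ge(1-\epsilon)\cdot\E[\mu(G_p)].
\]
\end{result}
\end{graytbox}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Reference} & \textbf{Degree} & \textbf{Main tool}\\ \hline
\cite{BDH20} & $(1/p)^{\poly\log(1/p)}$ & distributed local algorithms\\ \hline
\cite{ABGR25} & $(1/p)^{O_\epsilon(1)}$ & in-n-out local computation algorithms\\ \hline
\cite{Beh26} & $O(\log(1/\epsilon)/(\epsilon^4p))$ & matchings of small total covariance\\ \hline
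\cite{DGY26} & $O_\epsilon(1/p)$, with weights & local matchings with given edge marginals\\ \hline\hline
\textbf{This Work} & $O(\log(1/\epsilon)/(\epsilon^4p))$ & one fixed partial vertex cover\\ \hline
\end{tabular}
\caption{Proofs that Algorithm~\ref{alg:main} is a $(1-\epsilon)$-approximation.}
\label{table:prior}
\end{table}

Result~\ref{res:main} contains the main theorem of \cite{ABGR25}: it concerns the
same algorithm, on general graphs, with non-uniform probabilities and any rule
for choosing maximum matchings (see also Remark~\ref{rem:compare}). The bound
itself is that of \cite{Beh26}, and our contribution is the proof. It consists of
an alternating-path argument, an extremal choice, a standard lower-tail estimate,
and the Cauchy--Schwarz inequality. All lemmas are proved in full.

\section{Our Techniques}

\subsection{Key Tool: A Partial Cover Fixed in Advance}

\smparagraph{Partial Covers:} Give each vertex $v$ a value
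$z_v\in\{0,\frac12,1\}$, and let $|z|=\sum_v z_v$. Weight each edge $uv$ by its
slack $1-z_u-z_v$, and let $\mu_z$ denote the maximum weight of a matching. Then
$\mu(K)\le|z|+\mu_z(K)$ for every graph $K$. Our key lemma
(Lemma~\ref{lem:cover}) finds, for any graph $H$, a single $z$ with two
properties. This inequality is almost tight on average over the realizations of
$H$, and every vertex has only $O_\epsilon(1/p)$ edges of positive slack in $H$.

\smparagraph{Branching and the Potential:} A vertex cover contains either $v$ or
all neighbors of $v$. Similarly, in each realization we can raise $z$ either at
$v$, or at all neighbors joined to $v$ by edges of positive slack, and
$|z|+\mu_z$ barely grows. The obstacle is that the right choice depends on the
realization, and a bound on the smaller of two random variables bounds neither of
their expectations. However, $\min(a,b)\le c$ implies
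$\exp(-c)\le\exp(-a)+\exp(-b)$, and this inequality can be averaged. We therefore
choose $z$ to maximize an exponential moment that includes a small reward for
$|z|$. If some vertex had many edges of positive slack, one of the two moves
would improve $z$.

\smparagraph{Origin of the Ideas:} The closest earlier work to the key lemma is
that of van den Brand et al.~\cite{Brand26} on stochastic \emph{vertex cover}.
They show that one can commit to a vertex set that leaves $O(|V|/(\epsilon^5p))$
edges uncovered, while increasing the expected minimum cover by a factor of at
most $1+\epsilon$. Their proof uses the vertex-or-neighbors dichotomy, the removal
of the branching vertices to gain independence, and concentration. We use all
three ideas. The same dichotomy underlies the container method of Kleitman and
Winston \cite{KW82}, and dual solutions were used for stochastic packing problems
by Yamaguchi and Maehara \cite{YM18}. What we add is a form of the dichotomy for
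matchings in non-bipartite graphs, the potential (which replaces the seed
construction and union bound of \cite{Brand26}), and the deduction of
Result~\ref{res:main}.

\subsection{Overview of the Approximation Analysis}

As in \cite{BDH20,ABGR25}, let $q_e$ be the probability that the maximum matching
of a realization uses $e$, and let $t_e$ be the fraction of the $R$ sampled
matchings that use $e$. Then $t$ is a fractional matching of $H$ whose expected
size is the optimum. On the other hand, the realized edges of $H$ contain a random
matching that uses each $e\in H$ with probability $q_e$. So we would be done if
$t$ and $q$ were close in $\ell_1$ on $H$. They are close in $\ell_2$, but $H$ has
too many edges for this to suffice. The key lemma lets us compare $t$ and $q$ on
the edges of positive slack only. The number of these edges has a bound that does
not depend on $R$, so the Cauchy--Schwarz inequality finishes the proof.

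\section{Branching on Partial Covers}

This section is deterministic and applies to any finite simple graph $K$ with
vertices in $V$.

\subsection{Definitions}

\begin{graytbox}
\textbf{Partial Cover:} A vector $z\in\{0,\frac12,1\}^V$. Its size is
$|z|:=\sum_v z_v$.

\smallskip
\textbf{Slack:} The slack of an edge is $w_z(uv):=1-z_u-z_v$. The edge is
\emph{uncovered} if its slack is positive, and hence at least $\frac12$.

\smallskip
\textbf{Residual Value:} $\mu_z(K)$ is the maximum of
$w_z(M):=\sum_{e\in M}w_z(e)$ over all matchings $M$ of $K$, including the empty
one. In particular, $\mu_0=\mu$.
\end{graytbox}

If $z_u<1$ for all $u\in S$, we write $z^S$ for the partial cover obtained by
adding $\frac12$ to $z_u$ for each $u\in S$. With $V(M)$ denoting the set of
vertices matched by $M$, we have
\begin{equation}\label{eq:raise}
  w_{z^S}(M)=w_z(M)-\tfrac12|S\cap V(M)|.
\end{equation}
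Both endpoints of an uncovered edge have value less than $1$, so they can be
raised in this way.

\subsection{The Branching Lemma}

\begin{lemma}[Branching Lemma]\label{lem:branch}
Let $z$ be a partial cover, let $v$ be a vertex with $z_v<1$, and let $A$ be the
set of vertices joined to $v$ by an uncovered edge of $K$. Then
\[
  \mu_{z^{\{v\}}}(K)\le\mu_z(K)-\tfrac12
  \qquad\text{or}\qquad
  \mu_{z^A}(K-v)\le\mu_z(K)-\tfrac12|A|.
\]
\end{lemma}

\begin{proof}
Call a matching $M$ of $K$ optimal if $w_z(M)=\mu_z(K)$. Every other matching has
weight at most $\mu_z(K)-\frac12$. So if all optimal matchings match $v$, the
first inequality follows from \eqref{eq:raise}.

Otherwise, let $M$ be an optimal matching that misses $v$. It matches every
$u\in A$, since we could otherwise add $uv$ to it. Take any matching $M'$ of $K-v$
and put $B:=A\setminus V(M')$. By \eqref{eq:raise},
$w_{z^A}(M')=w_z(M')-\frac12|A|+\frac12|B|$. Hence the second inequality follows
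once we show
\begin{equation}\label{eq:gain}
  w_z(M)-w_z(M')\ge\tfrac12|B|.
\end{equation}
The left side is the sum of $g(P):=w_z(M\cap P)-w_z(M'\cap P)$ over the components
$P$ of $M\triangle M'$, which are alternating paths and cycles. Each vertex of $B$
is matched by $M$ but not by $M'$, so it is an end of one of the paths. It remains
to check that $g(P)\ge\frac12|B\cap V(P)|$ for each $P$.
\begin{itemize}
\item In all cases $M\triangle P$ is a matching of weight $w_z(M)-g(P)$. As $M$ is
optimal, $g(P)\ge0$.
\item If $P$ has an end $u\in B$, then $M\triangle P$ misses both $u$ and $v$, so
we can add $uv$ to it. As $M$ is optimal, $g(P)\ge w_z(uv)\ge\frac12$.
\item If both ends $u,u'$ of $P$ are in $B$, then $P$ starts and ends with edges
of $M$. The values of its inner vertices cancel, so $g(P)=1-z_u-z_{u'}$. Now
$g(P)\ge w_z(uv)$ says that $z_{u'}\le z_v$. Since $z_{u'}+z_v<1$, this forces
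$z_{u'}=0$. By symmetry $z_u=0$, and so $g(P)=1$.
\end{itemize}
Summing over $P$ gives \eqref{eq:gain}.
\end{proof}

\section{Preliminaries}

From now on, $G=(V,E)$ is a finite simple graph whose edges are realized
independently with probabilities $p_e\ge p>0$. We identify subgraphs with their
edge sets, and write $H_p:=H\cap G_p$ and $\opt:=\E[\mu(G_p)]$. We fix an
arbitrary maximum matching algorithm $\MM$. If it is randomized, each call uses
fresh random bits.

We need one lower-tail estimate. It is a special case of the inequality for
self-bounding functions of Boucheron, Lugosi, and Massart \cite{BLM00}.
Appendix~\ref{app:tail} gives a short direct proof.

\begin{lemma}[\cite{BLM00}]\label{lem:tail}
For every fixed subgraph $H$, partial cover $z$, and $\delta\in(0,1)$,
\[
  \E\big[\exp(-\delta\,\mu_z(H_p))\big]
  \le\exp\big(-\delta(1-\delta)\E[\mu_z(H_p)]\big).
\]
\end{lemma}

\section{Stochastic Matching via Partial Covers}

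\subsection{Algorithm and Definitions}

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1)$, and let $R\ge768\ln(6/\epsilon)/(\epsilon^4p)$ be an
integer. For every graph $G$ and all probabilities $p_e\ge p$, the output $H$ of
Algorithm~\ref{alg:main} has maximum degree at most $R$ and satisfies
\[
  \E[\mu(H\cap G_p)]\ge(1-\epsilon)\E[\mu(G_p)].
\]
The expectation on the left is over both $H$ and $G_p$. In particular, some fixed
$H$ has this guarantee.
\end{theorem}

\begin{algorithm}[H]
\caption{The sparsifier of \cite{BFHR19}.}\label{alg:main}
\For{$i=1$ \KwTo $R$}{
  Draw $\mathcal G_i$ from the distribution of $G_p$, independently of everything else.

  Set $M_i:=\MM(\mathcal G_i)$.
}
\Return $H:=M_1\cup\dots\cup M_R$.
\end{algorithm}

\medskip
For each edge $e$, define
\[
  q_e:=\Pr[e\in\MM(G_p)]
  \qquad\text{and}\qquad
  t_e:=\frac{|\{i : e\in M_i\}|}{R}.
\]
The vector $t$ is supported on $H$, and $\sum_{e\ni v}t_e\le1$ for every vertex
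$v$. We have $\sum_e q_e=\opt$, and $Rt_e$ is binomial with parameters $R$ and
$q_e$. Therefore
\begin{equation}\label{eq:moments}
  \E\Big[\sum_e t_e\Big]=\opt
  \qquad\text{and}\qquad
  \E\big[\|t-q\|_2^2\big]=\sum_e\frac{q_e(1-q_e)}{R}\le\frac{\opt}{R}.
\end{equation}

\subsection{Algorithm Analysis}

We first state the key lemma, whose proof is in Section~\ref{sec:cover}.

\begin{lemma}\label{lem:cover}
Let $\delta\in(0,1)$ and $D:=6\ln(3/\delta)/(\delta^2p)$. For every fixed subgraph
$H$ of $G$ there is a partial cover $z$, not depending on the realization, such that:
\begin{enumerate}
\item $(1-\delta)\big(|z|+\E[\mu_z(H_p)]\big)\le\E[\mu(H_p)]$, and
\item every vertex is incident to at most $D$ uncovered edges of $H$.
\end{enumerate}
\end{lemma}

The second property limits the total number of uncovered edges.

\begin{claim}\label{clm:count}
If $U\subseteq E$ has maximum degree at most $D$, where $D\ge1/p$, then
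$|U|\le8D\cdot\opt$.
\end{claim}

\begin{proof}
Mark each realized edge $e\in U$ independently with probability $1/(4Dp_e)$.
Overall, the edges of $U$ are marked independently with probability $1/(4D)$. Each
is adjacent to at most $2D$ others, so with probability at least
$\frac1{4D}\cdot\frac12$ it is marked and no adjacent edge is. The edges for which
this happens form a matching of $G_p$. Thus $\opt\ge|U|/(8D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A union of $R$ matchings has maximum degree at most $R$. For the approximation
ratio, set $\delta:=\epsilon/2$ and take $D$ from Lemma~\ref{lem:cover}, so that
$R\ge8D/\delta^2$.

Fix $M_1,\dots,M_R$, and with them $H$ and $t$. We write $\E_{G_p}$ for the
expectation over $G_p$ alone. Let $z$ be the partial cover that
Lemma~\ref{lem:cover} gives for $H$, and let $U$ be the set of uncovered edges of
$H$. Since $1=z_u+z_v+w_z(uv)$ for every edge $uv$,
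\[
  \sum_e t_e=\sum_v z_v\sum_{e\ni v}t_e+\sum_{e\in H}t_e\,w_z(e)
  \le|z|+\sum_{e\in U}t_e\,w_z(e).
\]
Since $\MM(G_p)\cap U$ is a matching of $H_p$, and $G_p$ is independent of the
samples,
\[
  \sum_{e\in U}q_e\,w_z(e)=\E_{G_p}\big[w_z(\MM(G_p)\cap U)\big]
  \le\E_{G_p}[\mu_z(H_p)].
\]
Combining the two, and using $0<w_z(e)\le1$ on $U$, we get
\begin{align*}
  \sum_e t_e
  &\le|z|+\E_{G_p}[\mu_z(H_p)]+\sum_{e\in U}|t_e-q_e|\\
  &\le\frac{\E_{G_p}[\mu(H_p)]}{1-\delta}+\sqrt{8D\cdot\opt}\cdot\|t-q\|_2.
\end{align*}
The second line uses Lemma~\ref{lem:cover}, the Cauchy--Schwarz inequality, and
Claim~\ref{clm:count}.

Now average over $M_1,\dots,M_R$. By \eqref{eq:moments}, the left side has mean
$\opt$ and $\|t-q\|_2$ has mean at most $\sqrt{\opt/R}$. Hence
\[
  \E[\mu(H_p)]\ge(1-\delta)\Big(1-\sqrt{8D/R}\Big)\opt
  \ge(1-\delta)^2\,\opt\ge(1-\epsilon)\,\opt.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
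The degree bound in \cite{ABGR25} is written as $(1/p)^k$ with
$k=\exp((1/\epsilon)\ln(1/\epsilon))$, with no leading factor that depends on
$\epsilon$. For $\epsilon\le1/4$, the choice $R=\lfloor(1/p)^k\rfloor$ is indeed
valid for every $p$. If $p\ge1-\epsilon$, the realized edges of $M_1$ already give
the ratio $1-\epsilon$. Otherwise $1/p\ge\exp(\epsilon)$, and $k\ge\epsilon^{-4}$
gives $(1/p)^k\ge\exp(\epsilon^{-3}-1)/p\ge769\ln(6/\epsilon)/(\epsilon^4p)$, so
Theorem~\ref{thm:main} applies.
\end{remark}

\section{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

For a partial cover $y$ and a graph $K$, define
\[
  \phi(y,K):=\exp\Big(-\delta\big((1-\delta)|y|+\mu_y(K)\big)\Big)
  \qquad\text{and}\qquad
  \Phi(y):=\E[\phi(y,H_p)].
\]
Among the finitely many partial covers, let $z$ be one that maximizes $\Phi$. We
verify the two properties for this $z$.

\smparagraph{Property 1:} By Jensen's inequality, the choice of $z$, and
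Lemma~\ref{lem:tail}, in this order,
\[
  \exp\big(-\delta\E[\mu(H_p)]\big)\le\Phi(0)\le\Phi(z)
  \le\exp\Big(-\delta(1-\delta)\big(|z|+\E[\mu_z(H_p)]\big)\Big).
\]
Taking logarithms gives the property.

\smparagraph{Property 2:} Let $v$ be incident to $d\ge1$ uncovered edges of $H$, so
that $z_v<1$. Let $A$ be the random set of vertices joined to $v$ by an uncovered
edge of $H_p$, and put $\rho:=\exp(-\delta^2/2)$.

Apply the Branching Lemma to $K=H_p$. In either alternative, the size of the cover
grows by $s/2$ and the residual value drops by at least $s/2$, where $s=1$ or
$s=|A|$, respectively. This multiplies $\phi$ by at least
$\exp(\delta^2s/2)=\rho^{-s}$. As $\phi$ is positive, every realization satisfies
\begin{equation}\label{eq:split}
  \phi(z,H_p)\le\rho\cdot\phi(z^{\{v\}},H_p)+\rho^{|A|}\cdot\phi(z^A,H_p-v).
\end{equation}

We take expectations in \eqref{eq:split}. The first term on the right has mean
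$\rho\,\Phi(z^{\{v\}})\le\rho\,\Phi(z)$. For the second term, note that deleting a
vertex lowers the residual value by at most $1$. So every fixed partial cover $y$
satisfies
\[
  \E[\phi(y,H_p-v)]\le\exp(\delta)\,\Phi(y)\le\exp(\delta)\,\Phi(z).
\]
The set $A$ is determined by the edges at $v$, so it is independent of $H_p-v$.
Conditioning on $A$ and taking $y=z^A$, we see that the second term has mean at
most $\E[\rho^{|A|}]\exp(\delta)\,\Phi(z)$. Moreover, $|A|$ is a sum of $d$
independent indicators, each with mean at least $p$, so
\[
  \E[\rho^{|A|}]\le\big(1-p(1-\rho)\big)^d\le\exp\big(-(1-\rho)pd\big).
\]
After division by $\Phi(z)>0$, the expectation of \eqref{eq:split} thus yields
\[
  1\le\rho+\exp\big(\delta-(1-\rho)pd\big).
\]
Finally, $1-\rho\ge\delta^2/2-\delta^4/8\ge\delta^2/3$. Solving for $d$ gives
\[
  d\le\frac{\delta+\ln\frac1{1-\rho}}{(1-\rho)p}
  \le\frac{3\big(1+\ln(3/\delta^2)\big)}{\delta^2p}
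  \le\frac{6\ln(3/\delta)}{\delta^2p}=D.
\]
This proves Lemma~\ref{lem:cover}.\qed

\appendix
\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

We use the usual induction on coordinates for product measures
\cite{Mau91,Tal95}. Let $X=(X_1,\dots,X_m)$ be independent random bits. Let
$f:[0,1]^m\to\mathbb R$ be convex, nondecreasing, and $1$-Lipschitz in each
coordinate. We claim that
\begin{equation}\label{eq:convex}
  \E\big[\exp(-\delta f(X))\big]\le\exp\big(-\delta\E[f((1-\delta)X)]\big).
\end{equation}

For $m=1$, let $r:=\Pr[X_1=1]$ and $a:=f(1)-f(0)\in[0,1]$. Since
$1-\exp(-\delta a)\ge\delta(1-\delta)a$,
\[
  \E\big[\exp(-\delta f(X))\big]
  \le\exp(-\delta f(0))\big(1-r\delta(1-\delta)a\big)
  \le\exp\Big(-\delta\big(f(0)+r(1-\delta)a\big)\Big).
\]
By convexity, $\E[f((1-\delta)X)]\le f(0)+r(1-\delta)a$, and \eqref{eq:convex}
follows.

For $m>1$, let $h(s):=\E[f((1-\delta)X_1,\dots,(1-\delta)X_{m-1},s)]$. This
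function is again convex, nondecreasing, and $1$-Lipschitz. Apply the induction
hypothesis conditionally on $X_m$, and then the case $m=1$ to $h$:
\[
  \E\big[\exp(-\delta f(X))\big]
  \le\E\big[\exp(-\delta h(X_m))\big]
  \le\exp\big(-\delta\E[h((1-\delta)X_m)]\big).
\]
This is \eqref{eq:convex}.

To obtain the lemma, let $X_e$ indicate that the edge $e\in H$ is realized, and take
\[
  f(x):=\max_M\sum_{e\in M}w_z(e)\,x_e,
\]
where $M$ ranges over the matchings that consist of uncovered edges of $H$. (If
there are no such edges, the lemma is trivial.) This is a maximum of linear
functions with coefficients in $[0,1]$, so \eqref{eq:convex} applies. Since
$f(X)=\mu_z(H_p)$ and $f((1-\delta)X)=(1-\delta)f(X)$, the lemma follows.\qed

\end{document}
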